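\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title[Universality of flows through cylindrical singularities]
{Universality of mean curvature flow through cylindrical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that for $n\geq 3$ a mean curvature flow in $\R^{n+1}$ with
  only spherical and nondegenerate cylindrical singularities can pass
  through any prescribed finite sequence of isotopy classes of closed
  hypersurfaces. Moreover every closed hypersurface is a smooth limit
  of time slices of flows that start from unknotted spheres and meet
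  only spherical and cylindrical singularities on the way. It follows
  that Huisken's conjecture on generic singularities is equivalent to
  its special case for unknotted spheres. We also show that in each
  isotopy class the initial data whose flows have only such
  singularities form infinitely many connected components. The
  analogous statements about spheres in $\R^3$ are false.
\end{abstract}

\maketitle

\section{Introduction}
The mean curvature flow of a closed hypersurface in $\R^{n+1}$ becomes
extinct in finite time, and one of the main reasons for studying its
singularities is the hope that the flow takes the hypersurface apart
into simpler pieces. For 2-convex hypersurfaces with $n\geq 3$ this
was made precise by the surgery procedure of
Huisken-Sinestrari~\cite{HS09}. For mean convex hypersurfaces
Sz\'ekelyhidi~\cite{Sz26} constructed a flow which, after finitely
many small adjustments, has only spherical and nondegenerate
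cylindrical singularities. By Sun-Wang-Xue~\cite{SWX25} the flow
performs a surgery at each such cylindrical singularity. It is
expected that no curvature assumption is needed for this picture (see
Ilmanen~\cite[Problems 8 and 9]{Ilm03}, \cite[Conjecture 1.4]{SWX25}
and \cite[Conjecture 1]{Sz26}).

\begin{conj}\label{conj:generic}
  The closed embedded hypersurfaces in $\R^{n+1}$ whose flows have
  only spherical and nondegenerate cylindrical singularities are
  dense.
\end{conj}

From now on we count spheres as cylinders, and we write $\G$ for the
set of closed hypersurfaces whose flows have only multiplicity one
cylindrical singularities. By Bamler-Lai~\cite{BL25} the set $\G$ is
open. Daniels-Holgate, Hershkovits and Sz\'ekelyhidi~\cite{DHS26}
showed that any element of $\G$ can be perturbed so that all of its
singularities become nondegenerate. Conjecture~\ref{conj:generic} is
therefore equivalent to Huisken's conjecture that $\G$ is dense, which
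for $n=2$ was proved in the works of
Chodosh-Choi-Mantoulidis-Schulze~\cite{CCMS24},
Chodosh-Choi-Schulze~\cite{CCS23} and Bamler-Kleiner~\cite{BK23}.

In this paper we ask what a flow through cylindrical singularities can
do to the topology when there is no curvature assumption. For surfaces
it really does simplify. The genus cannot increase, by
White~\cite{Wh95}, and every embedded sphere belongs to $\G$, by
Brendle~\cite{Bre16} and \cite{BK23}. In higher dimensions there are
restrictions on the spacetime track of the flow, due to
White~\cite{Wh95, Wh13}, Sun-Wang-Xue~\cite{SWX25} and
Bamler-Schulze-Wang~\cite{BSW26}, while Diederen~\cite{Die26} recently
showed that topological complexity can increase along the flow. Our
main result is that for $n\geq 3$ there is no restriction at all on
the time slices.

\begin{thm}\label{thm:main}
  Let $n\geq 3$, let $N_0,N_1,\ldots,N_m\subset\R^{n+1}$ be nonempty
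  closed embedded hypersurfaces, and let $\mathcal{U}$ be a $C^\infty$
  neighborhood of $N_m$. There is a mean curvature flow $L_t$, and
  smooth times $0=t_0<t_1<\ldots<t_m$, such that
  \begin{itemize}
  \item[(i)] $L_{t_i}$ is isotopic to $N_i$ for each $i$, and
    $L_{t_m}\in\mathcal{U}$,
  \item[(ii)] all singularities up to time $t_m$ are cylindrical.
  \end{itemize}
  The same properties hold for all initial data that are $C^2$-close
  to $L_0$. If $N_m\in\G$, for instance if $N_m$ is a round sphere,
  then we can arrange that all singularities of $L_t$, for all time,
  are spherical or nondegenerate.
\end{thm}

For example, an unknotted 3-sphere in $\R^4$ can flow to any
3-manifold that embeds in $\R^4$, with any embedding and with
approximately any shape. No nonconstant real valued isotopy invariant
is monotone along flows with nondegenerate singularities. We also find
that Huisken's conjecture cannot be made easier by restricting the
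topology of the initial hypersurface.

\begin{cor}\label{cor:reduction}
  Let $n\geq3$. If $\G$ is dense in a single isotopy class, for
  instance in the class of unknotted spheres, then
  Conjecture~\ref{conj:generic} holds in $\R^{n+1}$.
\end{cor}

Our second result concerns families of flows, the study of which was
proposed in \cite{DHS26}.

\begin{thm}\label{thm:components}
  Let $n\geq 3$. The intersection of $\G$ with any isotopy class has
  infinitely many connected components. In particular there is a
  nonempty open set of unknotted spheres in $\G$, such that every path
  from one of them to a round sphere contains a hypersurface whose
  flow has a non-cylindrical singularity.
\end{thm}

So even for unknotted spheres, non-cylindrical singularities cannot be
removed from one-parameter families. We stress that these results fall
short of Conjecture~\ref{conj:generic} itself, and we do not prove any
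new density statement for $\G$. They show how little a proof of the
conjecture would say about isotopy classes without a further
hypothesis, such as mean convexity or low entropy.

The main analytic step is Proposition~\ref{prop:flowhandle}. It says
that if a sufficiently thin, suitably shaped handle of codimension at
least two is attached to \emph{either} side of an arbitrary
hypersurface, then the flow removes the handle through cylindrical
singularities, and otherwise hardly notices it. The handle is a local
version of the mean convex handles of Lawson-Michelsohn~\cite{LM84}.
The idea of adding a thin mean convex part that the flow quickly
removes was used by Mramor-Payne~\cite{MP19}, in a setting where
2-convex surgery is available. To allow cylinders of all types, we
propagate the noncollapsing estimate of Andrews~\cite{And12} through
singular times using the canonical neighborhoods of \cite{BL25}. Since
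both sides can be used, the surgeries of dimensions $2,\ldots,n-1$ can
be both done and undone by the flow. An ambient form of handle trading
(compare Wall~\cite{Wall71}) then shows that these surgeries connect
any two connected hypersurfaces.

Section~\ref{sec:prelim} fixes the notation and states the results
that we use. We construct the handles in Section~\ref{sec:handles},
and study their flow in Section~\ref{sec:flow}.
Section~\ref{sec:trading} contains the topological argument, and
Section~\ref{sec:invariant} introduces an invariant of the components
of $\G$. The results above are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}
By a hypersurface we mean a nonempty, smooth, closed, embedded
hypersurface in $\R^{n+1}$, which need not be connected. Isotopies are
ambient isotopies. Unless stated otherwise the space of hypersurfaces
has the $C^2$ topology. A hypersurface $N$ is the common boundary of
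two closed regions which cover $\R^{n+1}$, exactly one of which is
bounded. We call these the two \emph{sides} of $N$.

\begin{definition}
  Let $0\leq j\leq n$. A \emph{$j$-disc} for $N$ is a smoothly
  embedded closed $j$-dimensional ball $D$, transverse to $N$, with
  $D\cap N=\partial D$. Let $\Omega$ be the side of $N$ that does not
  contain $D\setminus\partial D$. We attach to $\Omega$ a thin handle
  $D\times B^{n+1-j}$ with core $D$, round the corners, and denote the
  boundary of the resulting region by $N_D$. We say that $N_D$, which
  is well defined up to isotopy, is obtained from $N$ by a
  \emph{surgery of dimension $j$}.
\end{definition}

A surgery of dimension 0 adds a small sphere. If $j\geq1$, then $N$ is
recovered from $N_D$ by the surgery of dimension $n+1-j$ along the
cocore $\{0\}\times B^{n+1-j}$. The handle of this second surgery is
attached to the opposite side.

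A \emph{flow} starting from a hypersurface $L_0$ is a unit-regular,
cyclic, integral Brakke flow that agrees with the classical flow of
$L_0$ for a short time. Such flows exist, and Brakke flows with these
three properties are closed under weak limits
\cite{Ilm94, Wh05, Wh09, SW20}. The \emph{track}
$\mathcal{L}\subset\R^{n+1}\times[0,\infty)$ is the spacetime support
of the flow. It is compact, and we write $L_t$ for its time slices,
and also for the flow itself. A \emph{smooth time} is one at which
there are no singular points. A singular point is \emph{cylindrical}
if some tangent flow there, and hence by Colding-Minicozzi~\cite{CM15}
every one, is a rotation of $\sqrt{-t}\,\mathcal{C}_{n,k}$ with
multiplicity one, where
\[ \mathcal{C}_{n,k}=\R^k\times S^{n-k}(\sqrt{2(n-k)}), \qquad
  0\leq k\leq n-1. \]
We refer to \cite{SWX25} for the definition of nondegenerate
cylindrical singularities, since they only enter through
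Theorem~\ref{thm:DHS} below.

At a regular point $(x,t)$ with unit normal $\nu$, we write the mean
curvature vector as $\mathbf{H}=-H\nu$, and we define
\begin{equation}\label{eq:mu}
  \mu(x,t)=\sup_{x'\in L_t\setminus\{x\}}
  \frac{2|\langle x-x',\nu\rangle|}{|x-x'|^2}.
\end{equation}
Thus $1/\mu$ is the largest radius for which both open balls tangent
to $L_t$ at $x$ are disjoint from $L_t$. The function $\mu$ is locally
bounded and upper semicontinuous on the regular part of the track. By
Andrews~\cite{And12} and Andrews-Langford-McCoy~\cite{ALM13}, along a
smooth flow we have
\begin{equation}\label{eq:subsol}
  \partial_t\mu\leq\Delta\mu+|A|^2\mu
\end{equation}
in the viscosity sense. The proof is a computation at $x$, and at a
point $x'$ realizing the supremum in \eqref{eq:mu} if there is one. So
for a singular flow \eqref{eq:subsol} still holds at any regular point
for which all such $x'$ are regular.

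We need the following form of the mean convex neighborhood theorem.

\begin{thm}[{\cite[Theorems 1.11 and 1.15]{BL25}}]\label{thm:BL}
  Suppose that a flow has a cylindrical singularity at $(x_0,t_0)$.
  There are arbitrarily small neighborhoods $B\times I$ of
  $(x_0,t_0)$, with $B$ a ball and $I$ an interval, such that
  \begin{itemize}
  \item[(a)] in $B\times I$ the track is the graph $t=u(x)$ of a
    continuous function $u:B\to I$,
  \item[(b)] all singular points in $B\times I$ are cylindrical,
  \item[(c)] at regular points in $B\times I$ we have
    $\mathbf{H}=\nabla u/|\nabla u|^2\neq0$, and $\mu\leq2|H|$.
  \end{itemize}
  Properties (a) and (b) hold in the same neighborhood for all but
  finitely many terms of any sequence of flows converging to the given
  one.
\end{thm}

For the bound on $\mu$, note that by \cite{BL25} the regular points
near $(x_0,t_0)$ are modeled arbitrarily well, at the scale
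$|H|^{-1}$, on convex noncollapsed ancient flows. Such flows satisfy
$\mu\leq|H|$ by Haslhofer-Kleiner~\cite[Corollary 1.5]{HK15}.

By (b), the non-cylindrical singular points form a closed set. If
there are none of them before time $T\leq\infty$, then by (a) the
track is a properly embedded, locally flat topological hypersurface in
$\R^{n+1}\times[0,T)$. Its complement is then a disjoint union of two
relatively open sets, one on each side of the track at every point. We
call these the \emph{sides} of the track. At smooth times they
restrict to the interiors of the sides of $L_t$.

If a flow has only cylindrical singularities for $t\leq T$, then on
$[0,T]$ it is the only flow with its initial condition, by
Hershkovits-White~\cite{HW20} and \cite[Corollary 1.16]{BL25}.
Together with compactness, the local regularity theorem~\cite{Wh05},
and Theorem~\ref{thm:BL}, this gives the following stability property
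(see also \cite[Section 2]{DHS26}).

\begin{thm}[\cite{BL25, HW20}]\label{thm:stability}
  Suppose that $L_t$ has only cylindrical singularities for $t\leq T$,
  and that $L^i_0\to L_0$ in $C^2$. Then on $[0,T]$ any flows $L^i_t$
  starting from $L^i_0$ converge to $L_t$. The tracks converge in the
  Hausdorff sense, and the convergence is smooth near regular points
  with $t>0$. For large $i$ the flow $L^i_t$ has only cylindrical
  singularities for $t\leq T$.
\end{thm}

Finally we will use the following result, which builds on the
perturbation method of \cite{Sz26}.

\begin{thm}[{\cite[Theorem 1]{DHS26}}]\label{thm:DHS}
  Any $L_0\in\G$ has arbitrarily small $C^2$ perturbations whose flows
  have only spherical and nondegenerate cylindrical singularities.
\end{thm}

\section{Mean convex handles}\label{sec:handles}
In this section we give an explicit local version of the construction
of Lawson-Michelsohn~\cite{LM84}, with the convergence properties that
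we need.

Let $N$ be a hypersurface, and let $D$ be a $j$-disc for $N$ with
$1\leq j\leq n-1$, which meets $N$ orthogonally. Let $\Omega$ be the
side to which the handle is attached, and compute $H$ using the normal
pointing out of $\Omega$. We write $c=n+1-j\geq2$ for the codimension
of $D$.

\begin{prop}\label{prop:handle}
  Suppose that $H>0$ along $\partial D$. There is a bounded open set
  $U\supset D$ such that $H>0$ on $N\cap\overline{U}$, and for small
  $\epsilon>0$ there are hypersurfaces $N^\epsilon$, obtained from $N$
  by surgery along $D$, such that
  \begin{itemize}
  \item[(i)] $N^\epsilon\to N$ locally smoothly away from $D$, as
    $\epsilon\to0$,
  \item[(ii)] the area measures of $N^\epsilon$ converge to that of
    $N$,
  \item[(iii)] $H>0$ on $N^\epsilon\cap\overline{U}$.
  \end{itemize}
\end{prop}
\begin{proof}
  Extend $D$ slightly past its boundary to a disc $D^+$. We can choose
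  coordinates $(y,z)\in \overline{B^j_2}\times \overline{B^c_{r_0}}$
  on a closed tubular neighborhood $\overline U$ of $D^+$ such that
  \[ D^+=\{z=0\},\qquad \Omega\cap\overline{U}=\{|y|\geq1\}, \]
  and such that along $D^+$ the vectors $\partial_{z_\alpha}$ form an
  orthonormal basis of the normal space. Indeed, the normal spaces of
  $D^+$ along $\partial D$ are tangent to $N$, so we can apply to the
  normal bundle of $D^+$ the exponential map of an auxiliary metric in
  which $N$ is totally geodesic. We take $r_0$ small enough so that
  $H>0$ on $N\cap\overline{U}$.

  Write $r=|z|$ and $h=|y|^2-1$. Let $G:(0,r_0]\to[0,\infty)$ be
  smooth and nonincreasing, zero near $r_0$, and equal to
  $-\log r-\sqrt{r}$ for small $r$. We set $G(0)=\infty$, and
  \[ F=h+\epsilon G(r),\qquad
    N^\epsilon=\partial\big(\Omega\cup\{F\geq0\}\big). \]
  Outside $U$ this agrees with $N$, while in $U$ it is given by
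  $|y|^2=1-\epsilon G(|z|)$. For small $\epsilon$ it is smooth, since
  $G'\neq0$ where $\epsilon G=1$. It is the result of the surgery
  along $D$, and (i) is clear. In our coordinates $N^\epsilon\cap U$
  is generated by rotating a monotone curve of bounded length in the
  $(|y|,|z|)$-plane. The area of $N^\epsilon\cap\{r<\rho\}$ is
  therefore at most $C\rho^{c-1}$, and since $c\geq 2$, (ii) follows
  from (i).

  To prove (iii) we first estimate the Hessian of $G$ for small $r$.
  All derivatives below are taken in the Euclidean metric, and the
  error terms are uniform in $\epsilon$. At a point $(y,z)$ let $P$ be
  the orthogonal projection onto the normal space of $D^+$ at $(y,0)$,
  let $e=r^{-1}\sum z_\alpha\partial_{z_\alpha}|_{(y,0)}$, and let
  $Q=P-e\otimes e$. By the choice of coordinates we have
  $\nabla r=e+O(r)$ and $\nabla^2(r^2/2)=P+O(r)$, so
  $\nabla^2r=r^{-1}Q+O(1)$. It follows that
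  \begin{equation}\label{eq:HessG}
    \nabla^2G=G''\,e\otimes e+\frac{G'}{r}\,Q+O(r^{-1}),
  \end{equation}
  where
  \[ G'=-r^{-1}-\tfrac12r^{-1/2},\qquad G''=r^{-2}+\tfrac14r^{-3/2}. \]
  Along $D^+$ the vectors $\nabla y_i$ are tangent to $D^+$, so
  $|P\nabla h|\leq Cr|\nabla h|$. In particular $\nabla h$ and
  $\nabla r$ are almost orthogonal, and the normal
  $\nu=-\nabla F/|\nabla F|$ of $N^\epsilon$ satisfies
  $|Q\nu|\leq Cr$. Let $\tr$ denote the trace over the tangent space
  of $N^\epsilon$. Using $G''>0>G'$ and $c\geq2$ in \eqref{eq:HessG},
  for small $r$ we get
  \begin{equation}\label{eq:trG}
    \begin{aligned}
      \tr\nabla^2G&\leq G''+\frac{G'}{r}\big(c-1-|Q\nu|^2\big)
      +Cr^{-1}\\
      &\leq G''+\frac{G'}{r}+Cr^{-1}\leq-\frac18r^{-3/2}.
    \end{aligned}
  \end{equation}

  The mean curvature of $N^\epsilon$ is $-\tr\nabla^2F/|\nabla F|$. If
  (iii) fails, then we have $\epsilon_i\to0$ and points
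  $x_i\in N^{\epsilon_i}\cap\overline{U}$ at which
  $\tr\nabla^2F\geq0$. By (i) we must have $r_i=r(x_i)\to0$. Since
  $\nabla^2h$ is bounded, \eqref{eq:trG} implies
  $\epsilon_i\leq Cr_i^{3/2}$. Therefore both $\epsilon_iG(r_i)$ and
  $\epsilon_iG'(r_i)$ tend to zero. It follows that along a
  subsequence $x_i$ converges to a point of $\partial D$, and the
  tangent planes converge to that of $N$. Then $\tr\nabla^2h(x_i)$
  converges to the value of $-H|\nabla h|$ on $N$ at this point, which
  is negative. Together with \eqref{eq:trG} this gives
  $\tr\nabla^2F(x_i)<0$ for large $i$, a contradiction.
\end{proof}

\section{Flowing away a handle}\label{sec:flow}
We now show that the flow can undo any surgery of dimension at most
$n-1$.

\begin{prop}\label{prop:flowhandle}
  Let $N$ be a hypersurface, $D$ a $j$-disc for $N$ with
  $0\leq j\leq n-1$, and $\mathcal{U}$ an open $C^\infty$ neighborhood
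  of $N$. There is a flow $L_t$ with $L_0$ isotopic to $N_D$, and a
  smooth time $\tau>0$, with the following properties.
  \begin{itemize}
  \item[(i)] All singularities up to time $\tau$ are cylindrical, and
    $L_\tau\in\mathcal{U}$.
  \item[(ii)] In $\R^{n+1}\times[0,\tau]$, the side of the track that
    contains the handle deformation retracts onto its slice at time
    $0$. The other side deformation retracts onto its slice at time
    $\tau$.
  \end{itemize}
\end{prop}
\begin{proof}
  If $j=0$ we add a very small round sphere to $N$. This disappears
  while the flow of $N$ is still smooth and in $\mathcal{U}$, and both
  claims are clear. So assume $j\geq1$. After an isotopy of $D$ we can
  suppose that it meets $N$ orthogonally. Let $\Omega$ be the side to
  which the handle is attached. All normals below point out of this
  side, or out of its continuation along the flow.

  \bigskip
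  \noindent{\bf Step 1.} We first arrange that $H>0$ along
  $\partial D$. Choose $\tau>0$ so that the classical flow $N_t$
  exists on $[0,2\tau]$, and $N_\tau\in\mathcal{U}$. Let $d$ be the
  distance to $\partial D$ in $N$, and let $\chi$ be a compactly
  supported cutoff function equal to 1 near zero. Consider the normal
  graph of $-Kd^2\chi(d/\delta)$ over $N$. It agrees with $N$ to first
  order along $\partial D$, and its mean curvature there is
  $H+2K(n+1-j)$. We fix $K$ so that this is positive. As $\delta\to0$
  these graphs converge to $N$ in $C^1$ with uniformly bounded
  curvature, so their flows converge smoothly to $N_t$ for
  $t\in(0,2\tau]$. Replacing $N$ by one of them, we can assume that
  $H>0$ along $\partial D$, while $N_t$ is still smooth on
  $[0,2\tau]$, and $N_\tau\in\mathcal{U}$.

  \bigskip
  \noindent{\bf Step 2.} Let $U$ and $N^\epsilon$ be given by
  Proposition~\ref{prop:handle}, and let $N^\epsilon_t$ be flows
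  starting from $N^\epsilon$. We claim that for $t\in[0,2\tau)$ they
  converge to $N_t$, smoothly away from $D\times\{0\}$.

  The areas are uniformly bounded, and away from $D$ the initial data
  converge smoothly. By pseudolocality and the interior estimates
  \cite{INS19, EH91}, near any point of $(N\setminus D)\times\{0\}$
  the flows are smooth graphs with uniform estimates up to $t=0$. By
  Proposition~\ref{prop:handle}(ii), any subsequential limit flow
  starts from $N$ with multiplicity one. It is then supported in
  $N_t$ by the avoidance principle, and on each component its
  multiplicity is 0 or 1. Every component of $N$ contains points
  outside of $D$, so the multiplicity is 1 for small times, and it
  remains 1 by unit-regularity. The claim now follows from the local
  regularity theorem.

  Choose $\tau'\in(0,\tau)$ so that $H>0$ on $N_t\cap\overline{U}$ for
  $t\leq\tau'$, and so that during $[0,\tau']$ the normal trajectories
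  of $N_t$ which meet $\partial U$ stay a definite distance from $D$.
  We let $L_t=N^\epsilon_t$ for a fixed, sufficiently small
  $\epsilon$. Then
  \begin{itemize}
  \item[(A)] $L_\tau\in\mathcal{U}$, and all singular points with
    $t\leq\tau$ lie in $U\times(0,\tau')$,
  \item[(B)] there is a constant $\Lambda>2$ such that $H>0$ and
    $\mu\leq\Lambda H$ at all points of the track in
    $(\overline{U}\times\{0\})\cup(\partial U\times[0,\tau'])$.
  \end{itemize}
  The constant $\Lambda$, which depends on $\epsilon$, exists because
  the set in (B) is a compact set of regular points.

  Suppose that (i) fails. Then there is a first time $T\in(0,\tau')$
  at which a non-cylindrical singularity $(x_0,T)$ occurs, and
  $x_0\in U$. For $t<T$ the track has two sides, so the sign of $H$ is
  defined at all regular points. By the choice of $\tau'$ it agrees
  with the sign used in (B).

  \bigskip
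  \noindent{\bf Step 3.} We show that $H>0$ at all regular points in
  $\overline{U}\times[0,T)$. If not, let $t_1<T$ be the infimum of the
  times of the regular points there with $H\leq0$, and let $(x_1,t_1)$
  be a limit of such points. By (B) we have $x_1\in U$ and $t_1>0$. If
  $(x_1,t_1)$ is regular, this contradicts the strong maximum
  principle for $\partial_tH=\Delta H+|A|^2H$. If it is singular, then
  it is cylindrical. By Theorem~\ref{thm:BL}, in a neighborhood
  $B\times I$ with $B\subset U$ the vector $\mathbf{H}$ is nonzero,
  and points into the region $\{t<u(x)\}$. So $H$ has a fixed sign in
  $B\times I$. This neighborhood contains regular points with $t<t_1$,
  so the sign is positive, which is again a contradiction.

  \bigskip
  \noindent{\bf Step 4.} Next we show that
  \begin{equation}\label{eq:noncollapsed}
    \mu\leq\Lambda e^tH\quad\text{at all regular points in }
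    \overline{U}\times[0,T).
  \end{equation}
  Fix $T'<T$, and suppose that the supremum $\Lambda'$ of
  $e^{-t}\mu/H$ over the regular points in $\overline{U}\times[0,T']$
  is larger than $\Lambda$. Near singular points this ratio is at most
  2, by Theorem~\ref{thm:BL}(c). Using upper semicontinuity and (B),
  the supremum is attained at a regular point $(x_2,t_2)$ with
  $x_2\in U$ and $t_2>0$. So the smooth function $\psi=\Lambda'e^tH$
  satisfies $\mu\leq\psi$ in a backward neighborhood of $(x_2,t_2)$,
  with equality at that point.

  Suppose that $x'\in L_{t_2}$ realizes the supremum defining
  $\mu(x_2,t_2)$. Let $x(t)$ be the normal trajectory through
  $(x_2,t_2)$. Let $B_t$ be the open ball of radius $1/\psi(x(t),t)$
  tangent to $L_t$ at $x(t)$, on the side for which
  $x'\in\partial B_{t_2}$. These balls depend smoothly on $t$, and for
  $t\leq t_2$ close to $t_2$ they are disjoint from $L_t$. It follows
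  that at negative times every tangent flow at $(x',t_2)$ lies in a
  half-space with the origin on its boundary. So $(x',t_2)$ is not a
  cylindrical singularity, and since $t_2<T$, it is a regular point.
  We can therefore apply \eqref{eq:subsol} at $(x_2,t_2)$, and get
  \[ 0\geq\partial_t\psi-\Delta\psi-|A|^2\psi=\psi>0. \]
  This contradiction proves \eqref{eq:noncollapsed}.

  \bigskip
  \noindent{\bf Step 5.} Consider parabolic rescalings $L^i_t$ of the
  flow about $(x_0,T)$, converging to a tangent flow $\sqrt{-t}\,V$.
  Here $V$ is an integral varifold with $\mathbf{H}=-x^\perp/2$. We
  will show that $V$ is smooth with multiplicity one.

  By Huisken's monotonicity formula~\cite{Hui90}, after passing to a
  subsequence and multiplying the scales by a fixed factor, we can
  assume that
  \begin{equation}\label{eq:almostshrinker}
    \int_{L^i_{-1}}\Big|\mathbf{H}+\frac{x^\perp}{2}\Big|^2
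    e^{-|x|^2/4}\,d\mathcal{H}^n\to0.
  \end{equation}
  The cylindrical singular set has dimension at most $n-1$ by
  White~\cite{Wh97}, so we can also assume that the measure of this
  slice is $\mathcal{H}^n$ restricted to its regular part. Fix $R>0$,
  and let $E_i$ be the set of regular points of $L^i_{-1}\cap B_R$ at
  which $H\leq R$. By \eqref{eq:almostshrinker} the area of
  $(L^i_{-1}\cap B_R)\setminus E_i$ tends to zero.

  Let $a=(\Lambda e^TR)^{-1}$. By \eqref{eq:noncollapsed}, for large
  $i$ and $p\in E_i$ the balls $B_a(p\pm a\nu(p))$ are disjoint from
  $L^i_{-1}$, and each lies in the side determined by the sign.
  Suppose that $p,q\in E_i$ lie in a ball of radius $\rho\ll a$. The
  balls $B_a(p+a\nu(p))$ and $B_a(q-a\nu(q))$ are on opposite sides,
  so they are disjoint, and therefore
  $|\nu(p)+\nu(q)|\geq2-2\rho/a$. We obtain
  \[ |\nu(p)-\nu(q)|^2\leq\frac{8\rho}{a},\qquad
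    |\langle p-q,\nu(p)\rangle|\leq\frac{|p-q|^2}{2a}
    \leq\frac{\rho}{a}|p-q|. \]
  So the part of $E_i$ in any ball of radius $\rho$ is contained in a
  graph with Lipschitz constant $C\sqrt{\rho/a}$, over an
  $n$-dimensional disc of radius $\rho$. Letting $i\to\infty$ and then
  $\rho\to0$, we find that $V$ has density at most 1 at every point of
  $B_R$. Since $R$ was arbitrary, Allard's theorem~\cite{All72} shows
  that $V$ is a smooth, properly embedded self-shrinker with
  multiplicity one.

  The convergence to $V$ is then smooth, so by Step 3 we have
  $H\geq0$ on $V$. By the classification of mean convex shrinkers with
  polynomial volume growth (Huisken~\cite{Hui90},
  Colding-Minicozzi~\cite[Theorem 0.17]{CM12}), each component of $V$
  is a hyperplane through the origin, or a rotation of some
  $\mathcal{C}_{n,k}$. Any two of these intersect, so $V$ is
  connected. Thus $(x_0,T)$ is either a regular point or a cylindrical
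  singularity. This contradicts its choice, and proves (i).

  \bigskip
  \noindent{\bf Step 6.} It remains to prove (ii). The argument of
  Step 3 now shows that $H>0$ at all regular points in
  $\overline{U}\times[0,\tau']$. Let $W$ be the side of the track in
  $\R^{n+1}\times[0,\tau]$ that contains the handle, and let $W'$ be
  the other side. Choose a smooth function $\zeta$ with values in
  $[0,1]$, which vanishes near the singular set and equals 1 outside
  of $U\times(0,\tau')$. Extend $\zeta\mathbf{H}$ from the track to a
  smooth, compactly supported, time dependent vector field $X$ that
  vanishes near the singular set.

  Along the regular part of the track the field
  $\partial_t+\mathbf{H}$ is tangent, and $\mathbf{H}$ points into $W$
  wherever $\zeta<1$. So $\partial_t+X$ is either tangent to the
  track, or points into $W'$. Near singular points
  $\partial_t+X=\partial_t$, and $W=\{t<u(x)\}$. It follows that the
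  integral curves of $\partial_t+X$ preserve $W'$ forward in time, and
  $W$ backward in time. Following these curves gives the two
  deformation retractions.
\end{proof}

\section{Trading surgeries}\label{sec:trading}
In this section $n\geq3$. Let us write $M\succeq N$ if $M$ is obtained
from $N$ by a finite sequence of isotopies and surgeries of dimension
at most $n-1$. We write $M\sim N$ if both $M\succeq N$ and
$N\succeq M$. If $2\leq j\leq n-1$, then $n+1-j$ lies in the same
range, and so
\begin{equation}\label{eq:reversible}
  N_D\sim N\quad\text{for any $j$-disc $D$ with } 2\leq j\leq n-1.
\end{equation}
The assumption $n\geq3$ ensures that this includes $j=2$. We first
show that many surgeries of dimension one can also be reversed.

\begin{prop}\label{prop:arc}
  If $\alpha$ is a 1-disc for $N$ whose endpoints lie on the same
  component of $N$, then $N_\alpha\sim N$.
\end{prop}
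\begin{proof}
  Extend $\alpha$ slightly through $N$ at both ends, and join the new
  endpoints inside a parallel copy of the given component. This gives
  a smoothly embedded circle, which meets $N$ transversely and only at
  $\partial\alpha$. Since $n+1\geq4$, this circle is unknotted, so it
  bounds an embedded 2-dimensional disc, which we can take to be
  transverse to $N$. The disc meets $N$ in a single arc $\beta$
  joining the endpoints of $\alpha$, and in finitely many circles. Let
  $E$ be the part of the disc bounded by $\alpha\cup\beta$. We show,
  by induction on the number of circles in $E\cap N$, that the
  existence of such an $E$ implies $N_\alpha\sim N$.

  If there are no circles, then the part of $E$ outside of the handle
  along $\alpha$ is a 2-disc for $N_\alpha$. Its handle is attached to
  the same side $\Omega$ as the first one, and the two handles
  together form a thin neighborhood of the half-disc $E$. Pushing $E$
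  into $\beta$ shows that adding this neighborhood does not change the
  isotopy class of $\Omega$. So $N$ is obtained from $N_\alpha$ by a
  surgery of dimension 2, and \eqref{eq:reversible} applies.

  Otherwise choose an innermost circle. It bounds a 2-disc $D$ for $N$
  in the interior of $E$. Near $D$ we can choose a tubular
  neighborhood $E\times B^{n-1}$ in which $N$ is
  $\partial D\times B^{n-1}$. Using the handle $D\times B^{n-1}_\delta$
  for small $\delta$, we see that $E\cap N_D=(E\cap N)\setminus
  \partial D$. By induction $(N_D)_\alpha\sim N_D$. Since $D$ and
  $\alpha$ are disjoint, the two surgeries commute, and by
  \eqref{eq:reversible}
  \[ N_\alpha\sim(N_\alpha)_D=(N_D)_\alpha\sim N_D\sim N. \qedhere \]
\end{proof}

\begin{prop}\label{prop:trading}
  We have $M\succeq N$ for any two hypersurfaces $M$ and $N$.
\end{prop}
\begin{proof}
  Let $C$ be an innermost component of $M$, so that the compact region
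  $K$ bounded by $C$ contains no other component. Choose a handle
  decomposition of $K$ built on $C$, with the handles in order of
  increasing index, with no 0-handle and exactly one $(n+1)$-handle.
  This exists since $K$ is connected. Attaching all but the last
  handle takes $C$, by surgeries of dimensions $1,\ldots,n$ inside
  $K$, to the boundary of a smoothly embedded ball. After an isotopy
  in $K$ we can assume that this is a small round sphere $S$.

  The surgeries of dimension 1 come first. They start from the
  connected hypersurface $C$ and preserve connectedness, so
  Proposition~\ref{prop:arc} applies to each of them. The surgeries of
  dimension $n$ come last. Read backwards, they are surgeries of
  dimension 1 starting from $S$, so Proposition~\ref{prop:arc} applies
  to these too. The remaining ones are covered by
  \eqref{eq:reversible}. Thus
  \begin{equation}\label{eq:innermost}
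    M\sim(M\setminus C)\cup S.
  \end{equation}
  If $M$ is connected, this says $M\sim S$. If not, then
  $(M\setminus C)\cup S\succeq M\setminus C$ by a surgery of dimension
  0. By induction on the number of components we have $M\succeq S$ in
  all cases.

  If $N$ is disconnected, then two of its components are adjacent to
  the same component of $\R^{n+1}\setminus N$, and we can join them by
  a surgery of dimension 1. Repeating this we find a connected
  $N'\succeq N$. By \eqref{eq:innermost} we have $N'\sim S$, and so
  $M\succeq S\succeq N'\succeq N$.
\end{proof}

\section{An invariant of the flow}\label{sec:invariant}
For $M\in\G$ let $W(M)\subset\R^{n+1}\times[0,\infty)$ be the bounded
side of the track of its flow. Its closure is a compact topological
manifold with boundary, so we can define the Euler characteristic
\[ e(M)=\chi(W(M)). \]
For example $e(M)=1$ for a round sphere.

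\begin{prop}\label{prop:constant}
  Let $M\in\G$, and suppose that $M^i\to M$ in $C^2$. For large $i$
  there is a compactly supported homeomorphism of
  $\R^{n+1}\times[0,\infty)$ taking the track $\mathcal{L}$ of $M$ to
  the track $\mathcal{L}^i$ of $M^i$. In particular $e$ is locally
  constant on $\G$.
\end{prop}
\begin{proof}
  By Theorem~\ref{thm:BL}, near each singular point one of
  $\pm\partial_t$ points into $W(M)$, and is transverse to the regular
  part of $\mathcal{L}$. Near each regular point the same is true of a
  spatial normal field. Using a partition of unity we obtain a smooth
  vector field $Y$ which is transverse to the regular part of
  $\mathcal{L}$, is equal to $\pm\partial_t$ near the singular set,
  and has no $\partial_t$ component for small $t$. Flowing along $Y$
  defines a map
  \[ \mathcal{L}\times[-\delta,\delta]\to\R^{n+1}\times[0,\infty). \]
  Near each point of $\mathcal{L}\times\{0\}$ this is a local
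  homeomorphism. At regular points this is by transversality, and at
  singular points it is by Theorem~\ref{thm:BL}(a). Since
  $\mathcal{L}$ is compact, for small $\delta$ the map is an embedding
  onto a neighborhood of $\mathcal{L}$.

  Cover the singular set by finitely many neighborhoods $B\times I$ as
  in Theorem~\ref{thm:BL}, in which $Y=\pm\partial_t$. Let $O$ be a
  neighborhood of the singular set with compact closure in their
  union. Decreasing $\delta$, each fiber $\{p\}\times[-\delta,\delta]$
  with $p\in \mathcal{L}\cap O$ is a vertical segment inside one of
  the $B\times I$. There $\mathcal{L}^i$ is the graph of a function
  $u_i$, and $u_i\to u$ locally uniformly since the tracks converge.
  So for large $i$ these fibers meet $\mathcal{L}^i$ exactly once. The
  same holds for the remaining fibers, because away from the singular
  set $\mathcal{L}^i\to\mathcal{L}$ smoothly for $t>0$, and the slices
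  converge in $C^1$ uniformly near $t=0$.

  By Hausdorff convergence, $\mathcal{L}^i$ is therefore the graph of
  a function $\mathcal{L}\to(-\delta,\delta)$ for large $i$. This
  function is continuous since its graph is compact. Sliding along the
  fibers gives the homeomorphism.
\end{proof}

\begin{prop}\label{prop:euler}
  Let $N\in\G$, and let $D$ be a $j$-disc for $N$ with $j\leq n-1$.
  There is an $M\in\G$, isotopic to $N_D$, such that
  $e(M)=e(N)+(-1)^j$ if the handle is attached to the bounded side of
  $N$, and $e(M)=e(N)$ otherwise.
\end{prop}
\begin{proof}
  By Theorem~\ref{thm:stability} and Proposition~\ref{prop:constant}
  there is a neighborhood $\mathcal{U}\subset\G$ of $N$, consisting of
  hypersurfaces isotopic to $N$, on which $e$ is constant. Let $L_t$
  and $\tau$ be given by Proposition~\ref{prop:flowhandle}, and set
  $M=L_0$. Then $M\in\G$. Let $W_{[0,\tau]}$ be the part of $W(M)$
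  with $t\leq\tau$, and let $W_t$ be its slice at time $t$. Since
  $\tau$ is a smooth time, the Mayer-Vietoris sequence gives
  \[ e(M)=e(L_\tau)+\chi(W_{[0,\tau]})-\chi(W_\tau), \]
  and $e(L_\tau)=e(N)$. We now use
  Proposition~\ref{prop:flowhandle}(ii). If the handle is attached to
  the bounded side, then
  $\chi(W_{[0,\tau]})=\chi(W_0)=\chi(W_\tau)+(-1)^j$. Otherwise
  $\chi(W_{[0,\tau]})=\chi(W_\tau)$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We can assume that $\mathcal{U}$ is open, and consists of
  hypersurfaces isotopic to $N_m$. By Proposition~\ref{prop:trading}
  there are hypersurfaces $P_0=N_0,P_1,\ldots,P_q=N_m$, containing
  $N_0,\ldots,N_m$ as a subsequence, such that each $P_{l-1}$ is
  isotopic either to $P_l$, or to the result of one surgery of
  dimension at most $n-1$ on $P_l$.

  Let $\mathcal{V}_l$ be the set of hypersurfaces having a flow $L_t$
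  with the following property: there are smooth times
  $0=s_l<s_{l+1}<\ldots<s_q$ such that $L_{s_i}$ is isotopic to $P_i$
  for each $i$, $L_{s_q}\in\mathcal{U}$, and all singularities up to
  time $s_q$ are cylindrical. We have $\mathcal{V}_q=\mathcal{U}$. For
  $l<q$ the set $\mathcal{V}_l$ is open in the $C^2$ topology, by
  Theorem~\ref{thm:stability}.

  We show by descending induction that each $\mathcal{V}_l$ is
  nonempty. Let $P\in\mathcal{V}_l$, with $l\geq 1$. If $P_{l-1}$ is
  isotopic to $P_l$, then $P\in\mathcal{V}_{l-1}$, since for a short
  time its flow is smooth and stays in $\mathcal{V}_l$. Otherwise we
  transport the surgery disc by an isotopy from $P_l$ to $P$, and find
  a disc $D$ of dimension at most $n-1$ with $P_D$ isotopic to
  $P_{l-1}$. We apply Proposition~\ref{prop:flowhandle} to $P$, $D$,
  and the neighborhood $\mathcal{V}_l$ of $P$. The resulting $L_0$
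  lies in $\mathcal{V}_{l-1}$.

  Every element of the nonempty open set $\mathcal{V}_0$ satisfies (i)
  and (ii). If $N_m\in\G$, then we can take $\mathcal{U}\subset\G$,
  and so $\mathcal{V}_0\subset\G$. The last claim then follows from
  Theorem~\ref{thm:DHS}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reduction}]
  Suppose that $\G$ is dense in the isotopy class of $N_0$. Let $N_1$
  be any hypersurface, and $\mathcal{U}$ any $C^\infty$ neighborhood
  of it. Theorem~\ref{thm:main} with $m=1$ gives a nonempty open set
  of initial data $L_0$ isotopic to $N_0$, and by assumption we can
  choose $L_0\in\G$. Then $L_{t_1}\in\mathcal{U}\cap\G$. So $\G$ is
  dense in the space of all hypersurfaces, and
  Conjecture~\ref{conj:generic} follows from Theorem~\ref{thm:DHS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
  Fix an isotopy class. Applying Theorem~\ref{thm:main} with $N_1$ a
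  round sphere, we see that the class contains some $N\in\G$. Let $D$
  be a small 2-disc for $N$ lying in the unbounded side, so that its
  handle is attached to the bounded side. As $2\leq n-1$,
  Proposition~\ref{prop:euler} gives $N'\in\G$, isotopic to $N_D$,
  with $e(N')=e(N)+1$. The cocore of the handle, transported to $N'$,
  is an $(n-1)$-disc $D'$ such that $N'_{D'}$ is isotopic to $N$. Its
  handle is attached to the unbounded side. Using
  Proposition~\ref{prop:euler} again, we obtain $N''\in\G$, isotopic
  to $N$, with
  \[ e(N'')=e(N')=e(N)+1. \]
  Repeating this, we find that $e$ takes infinitely many values on the
  intersection of $\G$ with our class. By
  Proposition~\ref{prop:constant} this intersection has infinitely
  many components.

  In the class of unknotted spheres the set $\{M\in\G: e(M)=2\}$ is
  open and nonempty, while $e=1$ on round spheres. Any path from this
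  set to a round sphere must therefore leave $\G$.
\end{proof}

\end{document}
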